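\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Dt}{\partial_t}
\newcommand{\Nx}{\nabla_x}
\newcommand{\Dx}{\Delta_x}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Smoothing for reaction-diffusion systems]{Smoothing for monotone reaction-diffusion systems without growth restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B40, 35B45, 35B65, 35K57}
\keywords{Reaction-diffusion system, supercritical nonlinearity, monotonicity, smoothing property, dissipativity}

\begin{document}
\begin{abstract}
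We give a short, self-contained proof of the theorem of Kostianko, Sun and Zelik that weak solutions of a dissipative reaction-diffusion system with a monotone nonlinearity become strong instantly, and that strong solutions are dissipative. Monotonicity alone makes the nonlinear term integrable, and the smoothing then follows from one linear differential inequality for Galerkin approximations. The polynomial growth assumption of the original theorem is not needed, and the resulting estimate is explicit.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s1}
Let $\Omega\subset\R^d$ be a smooth bounded domain. We are concerned with the system
\begin{equation}\label{rds}
\Dt u=a\Dx u-f(u)+g,\ \ u\big|_{\partial\Omega}=0,\ \ u\big|_{t=0}=u_0
\end{equation}
for a function $u=(u_1,\dots,u_k)$. The constant matrix $a$ satisfies $a+a^*>0$, the external force $g$ lies in $H:=L^2(\Omega)$, and $f\in C^1(\R^k,\R^k)$ obeys the {\it dissipativity} and {\it monotonicity} conditions
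\begin{equation}\label{f}
f(v).v\ge-C_0,\qquad f'(v)\xi.\xi\ge-K|\xi|^2,\qquad v,\xi\in\R^k,
\end{equation}
with some $C_0,K>0$.

These conditions are common in the theory of attractors, see \cite{BV,T}. When $f$ grows slowly enough, it is a perturbation of the diffusion term and regularity follows from the linear theory. In the {\it supercritical} case this approach fails. The maximum principle is not available for general systems either, and \eqref{rds} need not be a gradient flow. Nevertheless, Zelik \cite{Z} constructed weak solutions in $H$ and strong solutions in the nonlinear space
$$
\D:=\{v\in H^2(\Omega)\cap H^1_0(\Omega):\ f(v)\in H\},\ \ \|v\|_\D^2:=\|v\|_{H^2}^2+\|f(v)\|_{L^2}^2,
$$
and asked whether every weak solution enters $\D$ immediately.

Kostianko, Sun and Zelik \cite[Theorem 1.1]{KSZ} proved that it does, and that strong solutions are dissipative in $\D$, provided that
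\begin{equation}\label{poly}
|f(v)|\le C(1+|v|^p)\ \ \text{for some }p.
\end{equation}
The obstacle identified there is that the energy estimate controls $f(u).u$, which for systems does not appear to control $|f(u)|$. They get around it by estimating $f(u)$ in $L^q$ with $q<1$. Their argument also uses an $H$ to $H^1$ smoothing estimate, approximations of $f$ which preserve both \eqref{f} and polynomial growth, and initial data adapted to these approximations. Whether \eqref{poly} is necessary is asked in \cite[Section 9, Problem 2]{KSZ}.

We give a simpler proof of their theorem, which also shows that \eqref{poly} can be dropped. Weak and strong solutions are understood as in \cite{KSZ}, see Section \ref{s2}.

\begin{theorem}\label{main}
Let $a+a^*>0$, $g\in H$, and let $f\in C^1(\R^k,\R^k)$ satisfy \eqref{f}. Put $N:=\lfloor d/4\rfloor+2$. Then, for every $u_0\in H$, problem \eqref{rds} has a unique weak solution $u$. For all $t>0$, we have $u(t)\in\D$ and
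\begin{equation}\label{smooth}
\|\Dt u(t)\|_{L^2}+\|u(t)\|_\D\le C(1+t^{-N})\big(e^{-\beta t}\|u_0\|_{L^2}^2+\|g\|_{L^2}^2+1\big).
\end{equation}
If $u_0\in\D$, then $u$ is the unique strong solution and
\begin{equation}\label{diss}
\|u(t)\|_\D\le C\big(e^{-\beta t}\|u_0\|_\D^2+\|g\|_{L^2}^2+1\big),\ \ t\ge0.
\end{equation}
The constants $C,\beta>0$ depend only on $\Omega$, $a$ and $f$.
\end{theorem}

The point is that, for a monotone $f$, the product $f(u).u$ {\it does} control $|f(u)|$ (Lemma \ref{L1}). So $f(u)$ is integrable, and the equation bounds the low Fourier modes of $\Dt u$ in $L^1$ with respect to time. The high modes are damped by diffusion. Together, these facts give a linear differential inequality for $\|\Dt u\|_{L^2}$ (Lemma \ref{key}). Lemma \ref{L1} also lets us pass to the limit in the ordinary Galerkin scheme, so $f$ is never modified.

The tools are classical. Lemma \ref{L1} is a standard inequality from the theory of monotone operators. Brezis \cite[Chapter III]{B} uses it to prove smoothing for maximal monotone operators whose domain has an interior point. Our argument adapts that idea to $\D$, which has no interior points in $H$. Deducing uniform integrability of $f(u)$ from a bound on $f(u).u$ goes back to Strauss \cite{St}, see also \cite{BB}. The separation of modes is Nash's argument \cite{N}, in the time-dependent form of Schonbek's Fourier splitting \cite{Sch}; see \cite{CH} for related methods for nonlinear semigroups. The plan of estimating $\Dt u$ with a weight $t^N$, and then treating \eqref{rds} as an elliptic equation, is taken from \cite{Z,KSZ}. No result of those two papers is used in the proof.

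Section \ref{s2} contains the definitions and two lemmas on $f$, and Section \ref{s3} contains the estimates for the Galerkin system. The two parts of Theorem \ref{main} are proved in Sections \ref{s4} and \ref{s5}. Some consequences are noted in Section \ref{s6}.

\section{Assumptions and preliminaries}\label{s2}
The assumptions of Theorem \ref{main} are in force from now on. We write $\|\cdot\|$ for the norm of $H$ and $(v,w):=\int_\Omega v.w\,dx$. Constants denoted by $C$ depend only on $\Omega$, $a$ and $f$. Fix $\alpha>0$ such that $a\xi.\xi\ge\alpha|\xi|^2$ and set
$$
G(v):=a\Dx v-f(v)+g.
$$
By \eqref{f}, $(f(v)-f(w)).(v-w)\ge-K|v-w|^2$ in $\R^k$. Hence
\begin{equation}\label{mon}
(G(v)-G(w),v-w)\le K\|v-w\|^2,\ \ v,w\in\D.
\end{equation}
The notation $v\in C_w([0,T];\D)$ means that $v(t)\in\D$, that $v$ is weakly continuous in $H^2$, and that $f(v)$ is weakly continuous in $H$. This holds whenever $v$ is bounded in $\D$ and continuous in $H$, since $f(v)$ is then bounded in $H$ and continuous in measure.

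\begin{definition}
A {\it strong solution} is a function which belongs to $C_w([0,T];\D)$ for all $T>0$ and satisfies \eqref{rds} in the sense of distributions. A {\it weak solution} is a function $u\in C([0,\infty);H)$ such that $u(0)=u_0$ and
\begin{multline}\label{var}
\tfrac12\|u(T)-v(T)\|^2-\tfrac12\|u(0)-v(0)\|^2\le\\
\le\int_0^T\Big((G(v)-\Dt v,u-v)+K\|u-v\|^2\Big)\,dt
\end{multline}
for all $T>0$ and all test functions $v\in C_w([0,T];\D)\cap C^1_w([0,T];H)$.
\end{definition}

For a strong solution, $\Dt u=G(u)$ is weakly continuous in $H$, so $u$ is an admissible test function. It is also a weak solution: differentiate $\|u-v\|^2$ and use \eqref{mon}.

The first lemma replaces the growth assumption.

\begin{lemma}\label{L1}
For every $R>0$ there is $C_R>0$ such that
\begin{equation}\label{ineq}
R|f(v)|\le f(v).v+2(K+1)|v|^2+C_R,\ \ v\in\R^k.
\end{equation}
\end{lemma}
\begin{proof}
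Choose $w\in\R^k$ with $|w|=R$ and $f(v).w=R|f(v)|$. Expanding $(f(v)-f(w)).(v-w)\ge-K|v-w|^2$, we get
$$
R|f(v)|\le f(v).v+|f(w)|\,|v-w|+K|v-w|^2.
$$
This gives \eqref{ineq} with $C_R:=2(K+1)R^2+\max_{|w|=R}|f(w)|^2$.
\end{proof}

The second one is the elliptic estimate.

\begin{lemma}\label{ell}
For every $v\in\D$,
\begin{equation}\label{parts}
(f(v)-f(0),\Dx v)=-(f'(v)\Nx v,\Nx v)
\end{equation}
and
\begin{equation}\label{h2}
\alpha\|\Dx v\|^2\le(G(v),\Dx v)+C(1+\|g\|+\|v\|)\|\Dx v\|.
\end{equation}
\end{lemma}
\begin{proof}
Fix $i$. Since $v\in H^2\cap H^1_0$, on almost every line parallel to the $x_i$-axis the restriction of $v$ to each interval $I$ cut out by $\Omega$ belongs to $H^2(I)\cap H^1_0(I)\subset C^1(\bar I)$. Thus $f(v)-f(0)$ is $C^1$ on $\bar I$ and vanishes at the endpoints, so
$$
\int_I(f(v)-f(0)).\partial_{x_i}^2v\,dx_i=-\int_If'(v)\partial_{x_i}v.\partial_{x_i}v\,dx_i.
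$$
The left integrand is in $L^1(\Omega)$, and the right one is bounded below by $-K|\partial_{x_i}v|^2\in L^1(\Omega)$. By the Fubini--Tonelli theorem, we may sum over the intervals and integrate over the lines. Summing in $i$ gives \eqref{parts}.

By \eqref{parts} and \eqref{f}, $(f(v)-f(0),\Dx v)\le K\|\Nx v\|^2\le K\|v\|\,\|\Dx v\|$. Multiplying the identity $a\Dx v=G(v)+f(v)-g$ by $\Dx v$, we obtain \eqref{h2}.
\end{proof}

\section{A priori estimates}\label{s3}
Let $\Lambda:=-\Dx$ with Dirichlet boundary conditions. Let $H_n\subset\D$ be the span, with coefficients in $\R^k$, of its first $n$ eigenfunctions, and let $P_n$ be the orthoprojector onto $H_n$. Put $l:=N-1$, so that $l\ge1$ and $2l>d/2$. Elliptic regularity and the Sobolev embedding $H^{2l}\subset L^\infty$ give
\begin{equation}\label{sob}
\|\psi\|_{H^2}\le C\|\Lambda\psi\|,\qquad \|\psi\|_{H^2}+\|\psi\|_{L^\infty}\le C\|\Lambda^l\psi\|
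\end{equation}
on the domains of $\Lambda$ and $\Lambda^l$, respectively. For $u_0\in H$, consider the Galerkin system
\begin{equation}\label{gal}
\Dt u_n=P_nG(u_n),\ \ u_n(0)=P_nu_0.
\end{equation}
It is an autonomous ODE in $H_n$ with a $C^1$ vector field. Hence $u_n$ is $C^2$ in time, and the calculations below are rigorous.

\begin{lemma}\label{energy}
The solution $u_n$ exists for all $t\ge0$ and, for some $\beta>0$,
\begin{gather}
\|u_n(t)\|^2\le e^{-\beta t}\|u_0\|^2+C(\|g\|^2+1),\label{l2}\\
\int_0^1\|f(u_n(t))\|_{L^1}\,dt\le C(\|u_0\|^2+\|g\|^2+1).\label{fl1}
\end{gather}
\end{lemma}
\begin{proof}
Multiplying \eqref{gal} by $u_n$ and using the Poincar\'e inequality, we find
$$
\frac d{dt}\|u_n\|^2+\beta\|u_n\|^2+2(f(u_n),u_n)\le C\|g\|^2.
$$
Since $f(v).v\ge-C_0$, this gives \eqref{l2} and global existence. Integrating over $(0,1)$ and applying \eqref{ineq} with $R=1$, we get \eqref{fl1}.
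\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{key}
For $0<t\le1$,
\begin{equation}\label{dt}
t^N\|\Dt u_n(t)\|\le C(\|u_0\|^2+\|g\|^2+1).
\end{equation}
\end{lemma}
\begin{proof}
The function $\theta:=\Dt u_n$ solves the linear ODE $\Dt\theta=P_n(a\Dx\theta-f'(u_n)\theta)$. So either $\theta\equiv0$, and there is nothing to prove, or $y:=\|\theta\|$ never vanishes. Multiplication by $\theta$ gives
\begin{equation}\label{y}
yy'+\alpha\|\Nx\theta\|^2\le Ky^2.
\end{equation}
For all $\lambda,\mu>0$ we have $\mu\le\lambda+\mu^N\lambda^{-l}$ (consider the cases $\lambda\ge\mu$ and $\lambda<\mu$). Applying this to the eigenvalues of $\Lambda$, we see that
\begin{equation}\label{split}
\mu y^2\le\|\Nx\theta\|^2+\mu^N(\theta,\Lambda^{-l}\theta).
\end{equation}
The last term is estimated from the equation. Indeed, $\psi:=\Lambda^{-l}\theta$ lies in $H_n$, so by \eqref{gal} and \eqref{sob},
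$$
(\theta,\psi)=(u_n,a^*\Dx\psi)-(f(u_n),\psi)+(g,\psi)\le Cby,
$$
where $b:=\|u_n\|+\|f(u_n)\|_{L^1}+\|g\|$. Inserting this and \eqref{split} into \eqref{y} and dividing by $y$, we obtain
$$
y'+(\alpha\mu-K)y\le C\mu^Nb\qquad\text{for all }t\ge0,\ \mu>0.
$$
At time $t\in(0,1]$, choose $\mu$ so that $\alpha\mu-K=N/t$. Then $t\mu\le(K+N)/\alpha$, and therefore
$$
(t^Ny)'\le Cb.
$$
Integrating from $0$ to $t$ and using Lemma \ref{energy}, we get \eqref{dt}.
\end{proof}

\begin{corollary}\label{cor}
For all $t>0$ and all $n$,
\begin{equation}\label{unif}
\|\Dt u_n(t)\|+\|u_n(t)\|_{H^2}\le E(t):=C(1+t^{-N})\big(e^{-\beta t}\|u_0\|^2+\|g\|^2+1\big).
\end{equation}
\end{corollary}
\begin{proof}
For $t\le1$, the bound for $\Dt u_n$ is \eqref{dt}. For $t>1$, apply \eqref{dt} with the initial value $u_n(t-1)$ and use \eqref{l2}. Since $\Dx u_n\in H_n$, we have $(G(u_n),\Dx u_n)=(\Dt u_n,\Dx u_n)$, so the $H^2$-bound follows from \eqref{h2}.
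\end{proof}

\section{Weak to strong smoothing}\label{s4}
We now prove the part of Theorem \ref{main} which concerns $u_0\in H$.

\begin{proof}[Proof of existence, uniqueness and \eqref{smooth}]
{\it Step 1. The limit is a strong solution for $t>0$.} By \eqref{unif} and the Arzel\`a--Ascoli theorem, a subsequence of $u_n$ converges in $H$ to a function $u$, locally uniformly on $(0,\infty)$. Moreover, $u_n(t)\to u(t)$ weakly in $H^2\cap H^1_0$ for every $t>0$.

Fix $t>0$. By \eqref{unif}, the numbers $(f(u_n),u_n)=(a\Dx u_n+g-\Dt u_n,u_n)$ are bounded. Since $f(v).v+C_0\ge0$, inequality \eqref{ineq} shows that, for every measurable $\omega\subset\Omega$ and every $R>0$,
$$
\int_\omega|f(u_n(t))|\,dx\le\frac{M+C_R|\omega|}R,
$$
where $M$ is independent of $n$, $\omega$ and $R$. Thus the functions $f(u_n(t))$ are uniformly integrable. They converge to $f(u(t))$ in measure, hence in $L^1$ by Vitali's theorem. In particular, $G(u_n(t))\to G(u(t))$ weakly in $L^1$.

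If $\psi\in C_0^\infty(\Omega)$, then $P_n\psi\to\psi$ uniformly by \eqref{sob}. Consequently,
\begin{equation}\label{lim}
(\Dt u_n(t),\psi)=(G(u_n(t)),P_n\psi)\to(G(u(t)),\psi).
\end{equation}
Together with \eqref{unif}, this gives $G(u(t))\in H$ and $\|G(u(t))\|\le E(t)$. Hence $f(u(t))=a\Dx u(t)+g-G(u(t))\in H$, that is, $u(t)\in\D$, and $\|u(t)\|_\D\le CE(t)$.

Integrating \eqref{lim} in time by dominated convergence, we find $\Dt u=G(u)$ for $t>0$. So $u$ satisfies \eqref{smooth}. Being continuous in $H$ and locally bounded in $\D$, the shifted function $u(\cdot+\tau)$ is a strong solution for every $\tau>0$.

{\it Step 2. The initial value.} Let $w\in H_j$ and $n\ge j$. By \eqref{mon} and \eqref{l2},
$$
\frac12\frac d{dt}\|u_n-w\|^2=(G(u_n),u_n-w)\le K\|u_n-w\|^2+(G(w),u_n-w)\le M_w,
$$
where $M_w$ is independent of $n$ and $t$. Hence $\|u(t)-w\|^2\le\|u_0-w\|^2+2M_wt$ and $\limsup_{t\to0}\|u(t)-u_0\|\le2\|u_0-w\|$. Since $\bigcup_jH_j$ is dense in $H$, setting $u(0):=u_0$ makes $u$ continuous in $H$ on $[0,\infty)$.

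{\it Step 3. Identification with the weak solution.} The strong solutions $u(\cdot+\tau)$ satisfy \eqref{var} and converge to $u$ in $C([0,T];H)$ as $\tau\to0$. So $u$ is a weak solution.

Let $\bar u$ be any weak solution, with any initial value. In its inequality \eqref{var} take $v=u(\cdot+\tau)$, for which $G(v)-\Dt v=0$. Applying Gronwall's lemma and letting $\tau\to0$, we get
\begin{equation}\label{lip}
\|\bar u(t)-u(t)\|\le e^{Kt}\|\bar u(0)-u_0\|,\ \ t\ge0.
\end{equation}
In particular, $u$ is the only weak solution starting from $u_0$.
\end{proof}

\section{Dissipativity of strong solutions}\label{s5}
For $t\ge1$, estimate \eqref{diss} is contained in \eqref{smooth}. It remains to bound the solution near $t=0$.

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $u_0\in\D$ and $\rho_h:=\max_{0\le t\le h}\|u(t)-u_0\|$. The constant test function $v\equiv u_0$ in \eqref{var} gives
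$$
\tfrac12\rho_h^2\le h\|G(u_0)\|\rho_h+Kh\rho_h^2,
$$
so $\rho_h\le4h\|G(u_0)\|$ whenever $4Kh\le1$. By \eqref{lip} with $\bar u=u(\cdot+h)$,
$$
\|u(t+h)-u(t)\|\le4he^{Kt}\|G(u_0)\|.
$$
Dividing by $h$ and letting $h\to0$, we obtain $\|G(u(t))\|\le4e^{Kt}\|G(u_0)\|$ for $t>0$. Now \eqref{h2}, the limit form of \eqref{l2}, and the identity $f(u)=a\Dx u+g-G(u)$ yield
$$
\|u(t)\|_\D\le C(\|u_0\|_\D+\|g\|+1),\ \ 0\le t\le1.
$$
This completes the proof of \eqref{diss}. It also shows that $u\in C_w([0,T];\D)$ for all $T$, so $u$ is a strong solution. It is the only one, because strong solutions are weak solutions.
\end{proof}

\section{Concluding remarks}\label{s6}
\begin{remark}
Theorem \ref{main} covers, for instance, $f(v)=v\,e^{|v|^2}$ with any matrix $a$ such that $a+a^*>0$. In general, no growth rate of $f$ can delay the $H$ to $\D$ smoothing, which answers the first question of \cite[Section 9, Problem 2]{KSZ}. Also, \eqref{parts} with $f(0)=0$ is the integration by parts formula asked for in Problem 1 there. It was proved in \cite{KSZ} under \eqref{poly} and the further condition $|f'(v)|\le C(1+|f(v)|+|v|)$.
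\end{remark}

\begin{remark}
By \eqref{smooth} and \eqref{lip}, the weak solutions form a continuous semigroup in $H$ with an absorbing set which is bounded in $\D$, and hence precompact in $H$. So the global attractor in $H$ (see \cite{BV}) is bounded in $\D$, whatever the growth of $f$. The further results of \cite{KSZ}, on $L^\infty$-bounds, compactness in $\D$ and exponential attractors, are obtained there under additional hypotheses and are not treated here.
\end{remark}

\end{document}
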